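\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\MM}{\mathbf M}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HL}{\mathrm{HL}}
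\newcommand{\pos}{\mathrm{pos}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Holonomy and the positive dimensional Hodge locus]{Holonomy and the closure of the positive dimensional Hodge locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\VV$ be a polarizable variation of $\ZZ$-Hodge structures on a smooth connected complex quasi-projective variety $S$, whose generic Mumford-Tate group has simple adjoint group. Klingler and Otwinowska proved that the strict special subvarieties of $S$ not contracted by the period map have a union which is either algebraic or Zariski-dense.

We give a short proof of their theorem, without functional transcendence or o-minimality. The monodromy of a single special subvariety, acting as the holonomy of a leaf, takes the place of the Ax-Lindemann theorem.
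\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: the Hodge locus}
Throughout, $S$ is a smooth connected complex quasi-projective variety and $\VV=(\VV_\ZZ,\cV,F^\bullet,\nabla)$ is a polarizable variation of $\ZZ$-Hodge structures ($\ZZ$VHS) on $S$, of any weight. The bundle $\cV$, its filtration and its connection are algebraic \cite[(4.13)]{Schmid}.

A point $s\in S$ is \emph{Hodge generic} if the Mumford-Tate group $\MT(\VV_s)$ has the largest possible dimension. The remaining points, where $\VV_s$ carries exceptional Hodge tensors, form the \emph{Hodge locus} $\HL(S,\VV^\otimes)$. Its study starts from the following result \cite{CDK}.

\begin{theor}[Cattani-Deligne-Kaplan]\label{CDK}
The set $\HL(S,\VV^\otimes)$ is the union of countably many closed algebraic subvarieties of $S$.
\end{theor}

\begin{defi}
Let $Y\subset S$ be a closed irreducible algebraic subvariety. It is \emph{special} if no larger closed irreducible subvariety has the same generic Mumford-Tate group, and \emph{strict} if $Y\neq S$. It is \emph{positive dimensional for $\VV$} if the period map is not constant on $Y$. We write $\HL(S,\VV^\otimes)_\pos$ for the union of all $Y$ having these three properties.
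\end{defi}

\subsection{Main result}
Our purpose is to give a simpler proof of \cite[Theorem 1.5]{KO}:

\begin{theor}[Klingler-Otwinowska]\label{main}
Assume that the generic Mumford-Tate group of $\VV$ has $\QQ$-simple adjoint group. If $\HL(S,\VV^\otimes)_\pos$ is not a finite union of strict special subvarieties, then it is Zariski-dense in $S$.
\end{theor}

Besides Theorem~\ref{CDK}, the Hodge theory we use is classical: the basic properties of generic Mumford-Tate groups and the Deligne-Andr\'e theorem on the normality of monodromy. These are stated in Section~\ref{notation}.

\subsection{Earlier proofs}
The proof in \cite{KO} first reduces to finitely many tensor constructions, by a finiteness result of Deligne. It then establishes an algebraicity theorem and a saturation property for the locus where flat leaves meet the Hodge filtration in dimension at least $d$. The Ax-Lindemann theorem of Bakker and Tsimerman \cite{BT} turns these intersections into weakly special subvarieties. Finally $S$ is stratified by the fiber dimension of the period map, using its definability \cite{BKT}.

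A second route combines the geometric Zilber-Pink theorem of Baldi, Klingler and Ullmo \cite[Theorem 3.1]{BKU} with density results for typical intersections, see \cite[Theorem 3.9]{BKU}, \cite{ES} and \cite{KU}. It gives more than Theorem~\ref{main}, for instance density in the analytic topology, and rests on the Ax-Schanuel theorem of \cite{BT}. Baldi and Urbanik \cite{BU} proved the geometric Zilber-Pink theorem without o-minimality, through a version in families of the Ax-Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

The proof below neither quotes nor reproves a theorem of Ax-Lindemann or Ax-Schanuel type. It also needs no weakly special subvarieties, no finiteness theorem for tensors or subgroups, and no stratification of $S$.

\subsection{Ingredients and strategy for Theorem~\ref{main}}

\subsubsection{A result on holonomy}
Let $V$ be a finite dimensional complex vector space and $X$ a smooth complex algebraic variety with an algebraic action of $\GL(V)$. Each $\xi\in\End(V)$ defines a vector field $\xi_X$ on $X$. Let $\pi\colon(\tilde U,\tilde w)\to(U,w)$ be the universal cover of a pointed connected complex manifold, let $\rho\colon\pi_1(U,w)\to\GL(V)$ be a representation, and let
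\[
f\colon\tilde U\to X
\]
be a $\rho$-equivariant holomorphic map of constant rank. Near any $u\in\tilde U$ the map $f$ is a submersion onto a submanifold of $X$. We denote by $\Lambda_u$ the germ of this submanifold at $f(u)$.

\begin{prop}\label{holonomy}
Let $\fk\subset\End(V)$ be the complex subspace of those $\xi$ for which $\xi_X$ is tangent to $\Lambda:=\Lambda_{\tilde w}$ at all its points near $f(\tilde w)$.
\begin{itemize}
\item[(a)] The space $\fk$ is stable under conjugation by $\rho(\pi_1(U,w))$.
\item[(b)] Let $L\subset U$ be a connected submanifold through $w$ such that $f$ is locally constant on $\pi^{-1}(L)$. Then $\fk$ contains the Lie algebra of the Zariski-closure of $\rho(\pi_1(L,w))$.
\end{itemize}
\end{prop}

\subsubsection{Strategy}
The Lie algebra of the generic Mumford-Tate group of a special subvariety $Y$ gives a flat lift of $Y^\sm$ to a projective bundle over $S$, the same bundle for all $Y$. Let $W$ be a component of the Zariski-closure of the lifts of the maximal $Y$'s in $\HL(S,\VV^\otimes)_\pos$. If $W$ contains two of these lifts, its image $Z\subset S$ contains a Hodge generic point. We apply Proposition~\ref{holonomy} to a Zariski-open subset $U$ of $W$, with $L$ given by one of the lifts. By simplicity, $\Lambda$ contains the germ of an orbit of the derived generic Mumford-Tate group. A dimension count then gives $Z=S$.

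Several of these ideas are borrowed. Taking the Zariski-closure in a flat bundle rather than in $S$, and restricting to the locus where the flat projection has constant rank, comes from the saturation argument of \cite{KO}. Showing that a stabilizer is both normalized by monodromy and non-trivial is the pattern of \cite{KUY} and \cite{BT}, where non-triviality comes from point counting. Passing to Zariski-closures through finite jets is standard for groups of germs of diffeomorphisms, see \cite{MR}; Chai's local stabilizer principle for Hecke orbits \cite{Chai} is in the same spirit. Encoding a subgroup by a line in an exterior power goes back to Chevalley. What appears to be new is that the monodromy of one special subvariety already supplies the non-trivial stabilizer.

\subsection{Organization of the paper}
Section~\ref{notation} fixes notation and states the classical facts we use. Section~\ref{sechol} proves Proposition~\ref{holonomy}, Section~\ref{seclift} constructs the lifts, and Section~\ref{final} proves Theorem~\ref{main}.

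\section{Some notation}\label{notation}

By \emph{Baire's theorem} we mean that an irreducible complex analytic space is not a countable union of strict closed analytic subsets. Over a ball we always trivialize local systems and flat bundles by parallel transport.

\subsection{Notation for Mumford-Tate and monodromy groups}
Let $T$ be a smooth connected complex quasi-projective variety with a morphism to $S$, and pull $\VV$ back to $T$. The \emph{algebraic monodromy group} $\HH_{T,t}\subset\GL(\VV_{t,\QQ})$ is the identity component of the Zariski-closure of the image of $\pi_1(T,t)$. We use the following facts; see \cite{An92} and \cite[Chapter III]{GGK}.

\begin{itemize}
\item[(H1)] There is a local system of connected reductive $\QQ$-subgroups $\G_{T,t}\subset\GL(\VV_{t,\QQ})$, the \emph{generic Mumford-Tate group}, such that $\MT(\VV_t)\subset\G_{T,t}$ for all $t$, with equality exactly at the Hodge generic points of $T$. Over a ball, the morphisms $h_t\colon\CC^*\to\G_T(\RR)$ defining the Hodge structures are all conjugate under $\G_T(\RR)$.
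\item[(H2)] (Deligne, Andr\'e \cite[Theorem 1]{An92}) The group $\HH_T$ is a normal subgroup of the derived group $\G_T^\der$.
\item[(H3)] The group $\HH_T$ is trivial if and only if the period map is constant on $T$.
\end{itemize}

For a closed irreducible subvariety $Y\subset S$ we write $\G_Y$ and $\HH_Y$ for the groups attached to its smooth locus $Y^\sm$. We put $\G:=\G_S$.

\subsection{Notation for special subvarieties}
Let $\cM$ be the set of maximal elements among the closed irreducible subvarieties of $S$ contained in $\HL(S,\VV^\otimes)$. Its union is $\HL(S,\VV^\otimes)$, and it is countable by Theorem~\ref{CDK} and Baire's theorem.

A closed irreducible $Y$ lies in $\HL(S,\VV^\otimes)$ if and only if $\G_Y\subsetneq\G$. So the members of $\cM$ are strict special subvarieties, and every strict special subvariety lies in one of them. Let $\cM_\pos\subset\cM$ consist of the members which are positive dimensional for $\VV$. This property passes to larger subvarieties, hence
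\begin{equation}\label{union}
\HL(S,\VV^\otimes)_\pos=\bigcup_{Y\in\cM_\pos}Y .
\end{equation}

\section{Holonomy: proof of Proposition~\ref{holonomy}}\label{sechol}

By equivariance, $\Lambda_{\gamma\tilde w}=\rho(\gamma)\Lambda$ for every $\gamma\in\pi_1(U,w)$.

\begin{proof}[Proof of (a)]
As $f$ has constant rank, $f^*TX/df(T\tilde U)$ is a holomorphic vector bundle on $\tilde U$. The field $\xi_X$ induces a holomorphic section of this bundle, which vanishes near $u$ if and only if $\xi_X$ is tangent to $\Lambda_u$. Since $\tilde U$ is connected, this condition does not depend on $u$. Taking $u=\gamma\tilde w$ gives $\fk=\rho(\gamma)\,\fk\,\rho(\gamma)^{-1}$.
\end{proof}

\begin{proof}[Proof of (b)]
Put $\ell:=f(\tilde w)$. A loop $\gamma$ in $L$ based at $w$ lifts to a path from $\tilde w$ to $\gamma\tilde w$ inside $f^{-1}(\ell)$. By the constant rank theorem, $u\mapsto\Lambda_u$ is locally constant on $f^{-1}(\ell)$. Hence $\rho(\gamma)$ fixes $\ell$ and preserves the germ $\Lambda$.

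Let $H$ be the Zariski-closure of $\rho(\pi_1(L,w))$. It fixes $\ell$, so it acts on the analytic local ring $(R,\fm)$ of $X$ at $\ell$. Each $R/\fm^n$ is a finite dimensional algebraic representation of $H$, as it coincides with the corresponding quotient of the algebraic local ring. Let $J\subset R$ be the ideal of $\Lambda$. The image of $J$ in $R/\fm^n$ is a subspace stable under $\rho(\pi_1(L,w))$, hence under $H$, hence under $\Lie H$. For $\xi\in\Lie H$, Krull's intersection theorem now gives
\[
\xi_X(J)\subset\bigcap_{n\geq1}(J+\fm^n)=J .
\]
This says that $\xi_X$ is tangent to $\Lambda$.
\end{proof}

\section{Flat lifts of special subvarieties}\label{seclift}

Consider the variation of Hodge structures of weight zero
\[
\EE:=\bigoplus_{k}\textstyle\bigwedge^k\End(\VV_\QQ).
\]
Let $\cE$ be its algebraic flat bundle and $p\colon\PP(\cE)\to S$ the bundle of lines in $\cE$. For $Y\in\cM$, the Lie algebras $\Lie\G_{Y,y}$ form a local subsystem of $\End(\VV_\QQ)$ on $Y^\sm$. Its top exterior power defines a flat, in particular holomorphic, section
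\[
\sigma_Y\colon Y^\sm\to\PP(\cE),\qquad y\mapsto\det(\Lie\G_{Y,y})_\CC .
\]

\begin{lem}\label{lift}
Let $Y\in\cM$.
\begin{itemize}
\item[(a)] The image of $\sigma_Y$ lies in the closed algebraic subvariety $\PP(F^0\cE)$.
\item[(b)] Let $x\in Y^\sm$ lie on no other member of $\cM$, and let $B\subset S$ be a ball around $x$. Put $E:=\cE_x$ and $\ell:=\sigma_Y(x)$. Then the analytic set
\[
N:=\{s\in B \mid \ell\subset F^0_sE\}
\]
satisfies $\dim_xN\leq\dim Y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $h_y$ factors through $\G_{Y,y}$, the Lie algebra of this group is a rational Hodge substructure of $\End(\VV_y)$. Its determinant has rank one and weight zero, so it is of type $(0,0)$.

(b) Put $\MM:=\G_{Y,x}\subsetneq\G$. Suppose that some $s\in N$ is Hodge generic in $S$. The rational line $\ell$ is spanned by a Hodge class at $s$, so it is fixed by $\MT(\VV_s)=\G$. Hence $\G$ normalizes $\Lie\MM$, and therefore the connected group $\MM$. As $h_x$ factors through $\MM$, so does its $\G(\RR)$-conjugate $h_s$. This gives $\G=\MT(\VV_s)\subset\MM$, a contradiction.

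Thus $N\subset\HL(S,\VV^\otimes)$. By Baire's theorem each irreducible component of $N$ lies in a member of $\cM$. For the components through $x$, this member is $Y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

By \eqref{union} it suffices to assume that $\cM_\pos$ is infinite and to prove that its union is Zariski-dense in $S$.

\medskip\noindent
\emph{Step 1: the Zariski-closure of the lifts.}
Let $\Sigma$ be the union of the sets $\sigma_Y(Y^\sm)$, $Y\in\cM_\pos$, and let $\overline\Sigma$ be its Zariski-closure in $\PP(\cE)$. By Lemma~\ref{lift}(a), $\overline\Sigma\subset\PP(F^0\cE)$. As $Y^\sm$ is a connected manifold, each $\sigma_Y(Y^\sm)$ lies in one of the finitely many irreducible components of $\overline\Sigma$. So some component $W$ contains the lifts of two distinct members of $\cM_\pos$. Since $p$ is proper, $Z:=p(W)$ is a closed irreducible subvariety of $S$. It lies in the Zariski-closure of $\HL(S,\VV^\otimes)_\pos$, and we will show that $Z=S$.

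The connection defines an algebraic projection of the tangent bundle of $\PP(\cE)$ onto its vertical subbundle. In a flat trivialization, this is the differential of the projection to the fiber. Let $U\subset W$ be a non-empty Zariski-open subset which is smooth, meets no other component of $\overline\Sigma$, and on whose tangent bundle this projection has constant rank.

The set $p(U)$ contains a Hodge generic point of $S$. Otherwise, by Baire's theorem, $p(U)$ and hence $Z$ would lie in a single member of $\cM$, whereas $Z$ contains two distinct members. By (H1) it follows that $\G_U=\G$.

As $U$ is Zariski-open in $\overline\Sigma$, it meets $\sigma_Y(Y^\sm)$ for some $Y\in\cM_\pos$, which we now fix. Then $\sigma_Y(Y^\sm)\subset W$, because $W$ is the only component meeting $U$. Hence $Y^\circ:=\sigma_Y^{-1}(U)$ is the complement of a strict closed analytic subset of $Y^\sm$. In particular $Y^\circ$ is connected and $\pi_1(Y^\circ)\to\pi_1(Y^\sm)$ is surjective. By Baire's theorem we can choose $x\in Y^\circ$ lying on no other member of $\cM$. We take $B$, $E$, $\ell$ and $N$ as in Lemma~\ref{lift}(b), so that $p^{-1}(B)=B\times\PP(E)$. We use $x$ and $w:=(x,\ell)\in U$ as base points.

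\medskip\noindent
\emph{Step 2: holonomy.}
Parallel transport to the fiber at $x$ defines a holomorphic map $f\colon\tilde U\to\PP(E)$. It is equivariant for the monodromy representation $\rho\colon\pi_1(U,w)\to\GL(\cV_x)$ of $p^*\VV$, and has constant rank by the choice of $U$. Near $\tilde w$ it is the restriction to $U$ of the projection $B\times\PP(E)\to\PP(E)$. As $\sigma_Y$ is flat, $f$ is locally constant above $L:=\sigma_Y(Y^\circ)$. Moreover $\rho(\pi_1(L,w))$ is the monodromy group of $\VV$ on $Y^\sm$. Thus $\HH_Y\subset\HH_U$, and Proposition~\ref{holonomy}(b) gives $\Lie\HH_Y\subset\fk$.

By (H3) the connected group $\HH_Y$ is non-trivial. By (H2) the group $\HH_U$ is normal in $\G^\der$, whose $\QQ$-Lie algebra $\fg$ is simple. Hence $\HH_U=\G^\der$. By Proposition~\ref{holonomy}(a), the $\QQ$-subspace $\fk\cap\fg$ is stable under the monodromy of $U$, hence under $\HH_U$. So it is an ideal of $\fg$. It contains $\Lie\HH_Y\neq0$, and therefore $\fg_\CC\subset\fk$.

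Let $G:=\G^\der(\CC)$, and let $O:=G\cdot\ell$, a smooth locally closed subvariety of $\PP(E)$. For small $\xi\in\fg_\CC$ the point $\exp(\xi)\ell$ lies in $\Lambda$, since the vector fields of $\fg_\CC$ are tangent to $\Lambda$. Thus
\begin{equation}\label{orbit}
\Lambda\text{ contains the germ of }O\text{ at }\ell .
\end{equation}

\medskip\noindent
\emph{Step 3: a dimension count.}
For $T=Z$ and $T=S$, consider the analytic subset
\[
I_T:=\{(s,\mu)\in(T\cap B)\times O \mid \mu\subset F^0_sE\}
\]
of $B\times O$. By (H1), and because the center of $\G$ commutes with $h_x$, the holomorphic map $s\mapsto F^\bullet_s$ sends $B$ into the orbit $G\cdot F^\bullet_x$. The orbit map is a submersion. So after shrinking $B$ we can write $F^\bullet_s=g(s)F^\bullet_x$, with $g\colon B\to G$ holomorphic and $g(x)=1$. The automorphism $(s,\mu)\mapsto(s,g(s)^{-1}\mu)$ of $B\times O$ fixes $w$ and maps $I_T$ onto the product $(T\cap B)\times(O\cap\PP(F^0_xE))$. Hence
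\begin{equation}\label{difference}
\dim S-\dim Z=\dim_wI_S-\dim_wI_Z .
\end{equation}

The fiber of the projection $I_S\to O$ over $\ell$ is $N$. By Lemma~\ref{lift}(b),
\begin{equation}\label{upper}
\dim_wI_S\leq\dim O+\dim Y .
\end{equation}

On the other hand, $f$ induces a submersion from the germ $(U,w)$ onto $\Lambda$. It is constant on $L$, so its fibers have dimension at least $\dim Y$. By \eqref{orbit}, the preimage of the germ $(O,\ell)$ is a germ of submanifold of dimension at least $\dim O+\dim Y$. It is contained in $I_Z$, because $p(U)\subset Z$ and $U\subset\PP(F^0\cE)$. Therefore
\begin{equation}\label{lower}
\dim_wI_Z\geq\dim O+\dim Y .
\end{equation}

Together, \eqref{difference}, \eqref{upper} and \eqref{lower} give $\dim S\leq\dim Z$. Thus $Z=S$, and Theorem~\ref{main} is proved.\qed

\end{document}
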